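# Stochastic many-δ motions of the two-dimensional delta-Bose gas: pathwise uniqueness, infinite lifetime and recurrence of contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-T. Chen constructed the stochastic many-δ motions as weak solutions of a singular SDE, up to a terminal time and from configurations with at most one interacting pair in contact. We prove that this SDE has a global strong solution from every configuration, and that pathwise uniqueness holds among all solutions. At positive times, no two pairs of particles are in contact simultaneously. Every interacting pair makes contact at arbitrarily large times, whatever the number of particles and the coupling constants. In particular, the terminal time is infinite and all the contact-creation times are finite, which answers two questions of Chen.

## 1 Introduction

This paper studies the diffusions introduced by Chen [3, 4] and used in [5] for Feynman–Kac-type formulas of the two-dimensional $N$-body delta-Bose gas. We show that they exist for all time and are functions of their driving noise, and we determine which particles meet.

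Fix $N\ge2$ and let $\mathcal E_N=\{\mathbf j=(j',j);\,1\le j<j'\le N\}$. Fix coupling constants $\boldsymbol\beta\in(0,\infty)^{\mathcal E_N}$ and a nonzero vector of weights $\boldsymbol w\in\mathbb R_+^{\mathcal E_N}$. The pairs in $\mathcal J=\{\mathbf j;\,w_{\mathbf j}>0\}$ are called **active**. For $z\in\mathbb C^N\cong\mathbb R^{2N}$, set
$$z^{\mathbf j}=\frac{z^{j'}-z^j}{\sqrt2},\qquad r_{\mathbf j}(z)=|z^{\mathbf j}|,\qquad r(z)=\min_{\mathbf j\in\mathcal J}r_{\mathbf j}(z),\qquad H=\{r=0\}.$$
A pair $\mathbf j$ is **in contact** when $r_{\mathbf j}=0$. With $K_0$ the Macdonald function, define
$$\psi_{\mathbf j}(u)=w_{\mathbf j}K_0(\sqrt{2\beta_{\mathbf j}}\,u),\qquad \Psi=\sum_{\mathbf j\in\mathcal J}\psi_{\mathbf j}(r_{\mathbf j}),\qquad b=\nabla\log\Psi\ \text{ off }H,\tag{1.1}$$
and $b=0$ on $H$. The SDE of [4] is
$$Z_t=Z_0+\int_0^tb(Z_s)\,ds+W_t.\tag{1.2}$$
By a **solution** we mean a continuous adapted process $Z$ and a $2N$-dimensional $(\mathcal F_t)$-Brownian motion $W$, on a filtered space satisfying the usual conditions, such that (1.2) holds with an a.s. absolutely convergent integral. No further condition is imposed.

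Theorem 3.1 of [4] assumes that $N\ge3$, that $\#\mathcal J\ge2$, and that at most one active pair is in contact initially. It constructs a strong Markov process solving (1.2) on $[0,T_\partial)$, where $T_\partial=\lim_nT^n$. The **contact-creation times** $T^1,T^2,\dots$ are the successive times at which an active pair comes into contact, other than the one most recently in contact (if any). Two questions are left open there:

- Is $T_\partial=\infty$ almost surely [4, Remark 3.3]?
- Are all the $T^n$ finite when the coupling constants are unequal [4, Remark 3.16]?

Theorem 3.1 below answers both affirmatively, as consequences of stronger statements. The SDE is strongly well-posed from every point of $\mathbb C^N$, including configurations in which all particles coincide. Moreover, *each* active pair makes contact at arbitrarily large times. To our knowledge, the pathwise uniqueness is new even for $N=2$.

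The proof has two main stages.

- The first stage is local. We construct a Lyapunov function for two solutions with the same noise. Its drift is controlled by an occupation estimate that every solution satisfies.
- The second stage concerns large times. Up to an error polylogarithmic in time, each relative motion $Z^{\mathbf j}$ is a time-changed planar Brownian motion. This is precise enough to transfer planar recurrence.

**Remainder of this paper.** Section 2 discusses earlier work and the origin of the methods. Section 3 states the main theorem and proves it from two propositions, whose proofs occupy Sections 4 and 5.

**Frequently used notation.** Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $(N,\boldsymbol\beta,\boldsymbol w)$, as do the constants implicit in $\asymp$ and $O(\cdot)$. Sums over pairs range over $\mathcal J$. The real inner product is $\langle\cdot,\cdot\rangle$. Let $e_{\mathbf j}\in\mathbb R^N$ be the unit vector with $z^{\mathbf j}=e_{\mathbf j}\cdot z$, and let $P_{\mathbf j}z=z^{\mathbf j}e_{\mathbf j}$. Then $P_{\mathbf j}$ is an orthogonal projection of real rank two, and $|(I-P_{\mathbf k})e_{\mathbf j}|^2\ge3/4$ for $\mathbf j\ne\mathbf k$. We write
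$$\mathcal L=\tfrac12\Delta+\langle b,\nabla\rangle,\qquad m(dz)=\Psi(z)^2dz,\qquad \ell(u)=\log(e+1/u),\qquad h(u)=\frac1{u\ell(u)}.$$
Both $\ell$ and $h$ are decreasing, and $uh(u)\to0$ as $u\searrow0$.

**Frequently used estimates.** For $\mathbf j\in\mathcal J$, the differential equation and the asymptotics of $K_0$ [17, Chapter 5] give
$$\psi_{\mathbf j}''+\psi_{\mathbf j}'/u=2\beta_{\mathbf j}\psi_{\mathbf j},\tag{1.3}$$
$$\psi_{\mathbf j}\asymp\ell,\quad-\psi_{\mathbf j}'\asymp1/u\quad(u\le2);\qquad \psi_{\mathbf j}\asymp-\psi_{\mathbf j}'\asymp u^{-1/2}e^{-\sqrt{2\beta_{\mathbf j}}u}\quad(u\ge1).\tag{1.4}$$
Since $u\psi_{\mathbf j}'\to-w_{\mathbf j}$ at $0$ and $(u\psi_{\mathbf j}')'=2\beta_{\mathbf j}u\psi_{\mathbf j}$, we also have, for all $u>0$,
$$u\psi_{\mathbf j}+|\psi_{\mathbf j}'+w_{\mathbf j}/u|\le C,\qquad|\psi_{\mathbf j}^{(n)}|\le Cu^{-n}\quad(n=1,2,3).\tag{1.5}$$
Consequently, off $H$,
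$$|b|\le C(1+h(r)),\qquad\Psi\asymp\ell(r)\ \text{ when }r\le2.\tag{1.6}$$
By (1.3), $V=\Delta\Psi/(2\Psi)$ is a convex combination of the $\beta_{\mathbf j}$. For $F$ of class $C^2$ off $H$, the product rule gives
$$\mathcal L(F/\Psi)=(\tfrac12\Delta F-VF)/\Psi\quad\text{off }H.\tag{1.7}$$

## 2 Related methods and motivations

For one active pair, Chen constructed the process as a skew product [2] and derived its SDE [3]. Pathwise uniqueness is proved in [2] for the one-dimensional equation of the squared distance, which does not involve the angle. Clark and Mian [6] and Mian [19] obtain weak solutions for related planar diffusions. Their work also uses submartingales given by ratios like the one in (1.7).

By (1.6), $b$ is the sum of a bounded field and a field of arbitrarily small critical Morrey norm, for any exponent in $(1,2)$. For such drifts, Kinzebulatov and Semënov [14] and Kinzebulatov [12] prove weak existence, and uniqueness in law within restricted classes of solutions. We therefore do not claim weak existence as new, although we include a short proof.

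The theory of strong solutions needs more. The results of Krylov and Röckner [16] and Röckner and Zhao [20] were extended by Kinzebulatov and Madou [13] and by Luo and Zhao [18] to drifts satisfying
$$\int|b|^2f^2\le\delta_0\int|\nabla f|^2+C\int f^2$$
with $\delta_0$ small, and in particular less than $1$. For (1.1), necessarily $\delta_0\ge4$. To see this, take $f=\chi\cdot(n\wedge\log r^{-1})^{1/2}$, with $\chi$ a cutoff near a point where one pair is in contact, and let $n\to\infty$. Also, [18] shows that uniqueness in law does not imply strong existence for critical drifts.

The following heuristic motivates our method. Near $H$, the distance $r(Z)$ has occupation density of order $u\ell(u)^2\,du$. The bound $|\nabla b|\le C/(r^2\ell(r))$, cut off at distance $\delta$, therefore costs $\log^2(1/\delta)$. A uniqueness argument based on $\log(|X-Y|^2+\delta^2)$ can afford only $\log(1/\delta)$. However, the leading part of $\nabla b$ has zero angular mean, and removing it by a corrector gains the missing logarithm.

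The logarithmic functional is due to Crippa and De Lellis [7] and was used for SDEs by Champagnat and Jabin [1]. The corrector is in the spirit of Zvonkin [21], but here it depends on both solutions. The use of fractional powers in Proposition 3.3 (1°) follows Fournier and Jourdain [8]. Excluding simultaneous contacts by comparison with Bessel processes is the idea of [4], which we implement with a different function. The spectral bound in Section 5 is a standard device from hydrodynamic limits [15, Appendix 1].

## 3 Strong well-posedness and contacts of the stochastic many-δ motions

For $\varepsilon\in(0,1]$, set
$$\Psi_\varepsilon=\sum_{\mathbf j}\psi_{\mathbf j}\big((r_{\mathbf j}^2+\varepsilon^2)^{1/2}\big),\qquad b_\varepsilon=\nabla\log\Psi_\varepsilon,\qquad m_\varepsilon(dz)=\Psi_\varepsilon^2\,dz,$$
and let $b_0=b$. For $\varepsilon>0$, the field $b_\varepsilon$ is smooth and bounded, and $|b_\varepsilon|\le C(1+h(r))$ uniformly in $\varepsilon$. The operator $\frac12\Delta+\langle b_\varepsilon,\nabla\rangle$ on $C_c^\infty$ is essentially self-adjoint in $L^2(m_\varepsilon)$ [9, Chapter 11], and its closure generates the diffusion with drift $b_\varepsilon$.

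**Theorem 3.1.** *Let $N\ge2$, $\boldsymbol\beta\in(0,\infty)^{\mathcal E_N}$, $\boldsymbol w\in\mathbb R_+^{\mathcal E_N}\setminus\{0\}$ and $z_0\in\mathbb C^N$.*

*(1°) The SDE (1.2) has a strong solution on $[0,\infty)$ with $Z_0=z_0$, and pathwise uniqueness holds. The laws $\mathbb P_z$, $z\in\mathbb C^N$, form an $m$-symmetric strong Markov family. If $z_n\to z_0$ and $\varepsilon_n\to0$ in $[0,1]$, then the solutions with drifts $b_{\varepsilon_n}$, initial conditions $z_n$ and noise $W$ converge to $Z$ uniformly on compacts in probability.*

*(2°) $\mathbb P_{z_0}$-a.s., at every $t>0$, at most one pair is in contact, and any such pair is active.*

*(3°) $\mathbb P_{z_0}$-a.s., the set $\{t;\,Z^{\mathbf j}_t=0\}$ is unbounded for every active pair $\mathbf j$.*

*(4°) Under the assumptions of [4, Theorem 3.1], the process constructed there has law $\mathbb P_{z_0}$. Almost surely, $T_\partial=\infty$ and $T^n<\infty$ for all $n$.*

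### 3.1 Two preliminary tools

We first justify Itô's formula for functions of the distances.

**Lemma 3.2.** *Let $X_t=X_0+\int_0^ta_s\,ds+W_t$, where $a$ is progressively measurable and a.s. locally integrable. For every $\mathbf j\in\mathcal E_N$, a.s., $\int_0^tds/r_{\mathbf j}(X_s)<\infty$ for all $t$, and*
$$dr_{\mathbf j}(X_t)=\frac{dt}{2r_{\mathbf j}(X_t)}+\langle\nabla r_{\mathbf j}(X_t),dX_t\rangle.$$

**Proof.** Apply Itô's formula to $f_\varepsilon=(r_{\mathbf j}^2+\varepsilon^2)^{1/2}$. The gradients are bounded by $1$ and converge pointwise, so all terms except the Laplacian term converge in probability. Also, $0\le\Delta f_\varepsilon\le2/r_{\mathbf j}$ and $\Delta f_\varepsilon\to1/r_{\mathbf j}\in(0,\infty]$. Fatou's lemma along a subsequence gives the integrability. Dominated convergence then gives the equation. ∎

Thus $X$ spends no Lebesgue time in $H$. Itô's formula applies to $C^2$ functions of $x$ and the $r_{\mathbf j}(x)$, with derivatives computed where the distances are positive.

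For functions with logarithmic behavior at $H$, we use convex cutoffs. Fix convex $C^2$ functions $\varphi_\varepsilon$ with $\varphi_\varepsilon=0$ on $[0,\varepsilon]$ and $\varphi_\varepsilon'=1$ on $[2\varepsilon,\infty)$. Suppose that, on an open set, $f\ge0$ is continuous, vanishes on $H$, and is $C^2$ off $H$. Then $\varphi_\varepsilon(f)$ is $C^2$ on that set, and
$$\mathcal L\varphi_\varepsilon(f)\ge\varphi_\varepsilon'(f)\,\mathcal Lf,\tag{3.1}$$
where the right-hand side is read as $0$ on $H$.

The first tool consists of two occupation estimates. Random initial conditions are allowed.

**Proposition 3.3.** *(1°) Every solution $Z$ of (1.2) with drift $b_\varepsilon$, $\varepsilon\in[0,1]$, satisfies*
$$\mathbb E\int_0^tr(Z_s)^{-3/2}ds\le C(1+t).$$

*(2°) Let $\eta\in(0,1]$, and let $Z$ solve (1.2) with $r(Z_0)<\eta$. Let $\tau\le1\wedge\inf\{t;\,r(Z_t)\ge\eta\}$ be a stopping time. Then for every continuous $g:(0,\eta)\to\mathbb R_+$,*
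$$\mathbb E\int_0^\tau g(r(Z_s))\,ds\le\frac C{\ell(\eta)}\int_0^\eta g(u)\ell(u)^2u\,du.$$

**Proof.** (1°) For $\gamma>0$, let $\phi(u)=\int_0^ue^{-v}(v+\gamma)^{-1/2}dv$. Then $0\le\phi\le\sqrt\pi$, the derivative $\phi'$ is decreasing, and $\phi''+\phi'/u\ge(\frac1{2u}-1)\phi'$. Hence the drift of $\sum_{\mathbf j}\phi(r_{\mathbf j}(Z))$ is at least
$$\phi'(r)\Big[\frac1{4r}-C(1+h(r))\Big]\ge\frac{\phi'(r)}{8r}-C,$$
uniformly in $\gamma$, because $rh(r)\to0$. The martingale part has a bounded integrand. Taking expectations and letting $\gamma\searrow0$ gives $\mathbb E\int_0^te^{-r}r^{-3/2}ds\le C(1+t)$, which suffices.

(2°) By monotone convergence, we may assume that $g\not\equiv0$ has compact support in $(0,\eta)$. Extend $g$ by zero and put
$$I=\int_0^\eta g(u)\ell(u)^2u\,du,\qquad G(v)=\int_0^vg(u)\ell(u)u\,du,\qquad F(u)=\int_0^ue^{-v^2}G(v)\frac{dv}v.$$
Then $G\le I$. Since $\int_u^\infty e^{-v^2}dv/v\le C\ell(u)$, Fubini's theorem gives $F\le CI$. Moreover, $F''+F'/u=e^{-u^2}(g\ell-2G)$.

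Let $f=(I+\sum_{\mathbf j}F(r_{\mathbf j}))/\Psi$, extended by $0$ on $H$. By (1.6) and (1.7), on $\{0<r\le\eta\}$,
$$0<f\le\frac{CI}{\ell(\eta)},\qquad\mathcal Lf\ge c\,g(r)-\frac{CI}{\ell(\eta)}.$$
Itô's formula, (3.1) and localization give
$$\mathbb E\int_0^\tau\varphi_\varepsilon'(f(Z_s))\,g(r(Z_s))\,ds\le CI/\ell(\eta).$$
Let $\varepsilon\searrow0$ and use Fatou's lemma. ∎

The second tool concerns two solutions with the same noise. In the coordinates $x$ and $v=y-x$, their joint generator is
$$\mathcal G=\tfrac12\Delta_x+\langle b(x),\nabla_x\rangle+\langle\xi,\nabla_v\rangle,\qquad\xi=b(y)-b(x).$$
Let $\mathcal D=\{(x,y);\,r(x)\le1/4,\ |v|\le1/8\}$. For $\delta\in(0,1/8]$, set
$$\rho=(|v|^2+\delta^2)^{1/2},\qquad g_\delta(u)=h(u)h(u+\delta).$$

**Proposition 3.4.** *For each $\delta\in(0,1/8]$, there is a smooth function $U_\delta$ of $x$, $v$ and the distances $r_{\mathbf j}(x),r_{\mathbf j}(y)$ such that, on $\mathcal D$,*
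$$|U_\delta-\log\rho|\le C(1+\log\ell(\delta)),\tag{3.2}$$
$$\mathcal GU_\delta\le Cg_\delta(r(x))+Cg_\delta(r(y))\qquad\text{if }x,y\notin H.\tag{3.3}$$

The proof is deterministic and is given in Section 4.

### 3.2 Pathwise uniqueness and strong existence

**Proof of Theorem 3.1 (1°).** Let $X,Y$ be solutions with the same noise and $X_0=Y_0$. Set $S=\inf\{t;\,X_t\ne Y_t\}$.

**Step 1.** We show that if $X_0\in H$ a.s., then $S>0$ a.s. For $\eta\in(0,1/4]$ and $\gamma\in(0,1/8]$, let
$$\sigma_\eta=1\wedge\inf\{t;\,r(X_t)\vee r(Y_t)\ge\eta\},\qquad\tau=\sigma_\eta\wedge\inf\{t;\,|Y_t-X_t|\ge\gamma\}.$$
Note that $\sigma_\eta>0$, and that
$$\int_0^\eta g_\delta(u)\ell(u)^2u\,du=\int_0^\eta\ell(u)h(u+\delta)\,du\le h(\delta)\int_0^\delta\ell(u)\,du+\int_\delta^1\frac{du}u\le C\ell(\delta).$$
Apply Itô's formula to $U_\delta(X,Y)$, which is bounded up to time $\tau$. Propositions 3.4 and 3.3 (2°) give
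$$\mathbb E\log(\rho_\tau/\delta)\le C(1+\log\ell(\delta))+C\ell(\delta)/\ell(\eta).$$
Since $\rho_\tau\ge\delta$, the left-hand side is at least $\log(\gamma/\delta)\,\mathbb P(\max_{t\le\sigma_\eta}|Y_t-X_t|\ge\gamma)$. Divide by $\ell(\delta)$ and let $\delta\searrow0$, and then let $\gamma\searrow0$. We obtain
$$\mathbb P(S=0)\le\mathbb P\Big(\max_{t\le\sigma_\eta}|Y_t-X_t|>0\Big)\le C/\ell(\eta).$$
Letting $\eta\searrow0$ proves the claim.

**Step 2.** For a general initial condition, suppose that $\mathbb P(S<\infty)>0$. The drift is locally Lipschitz off $H$, so Gronwall's lemma forces $X_S=Y_S\in H$ on $\{S<\infty\}$. Under $\mathbb P(\,\cdot\,|S<\infty)$, the processes $X_{S+\cdot}$ and $Y_{S+\cdot}$ are solutions with the same noise, and their separation time is $0$. This contradicts Step 1. Pathwise uniqueness follows.

**Step 3.** Let $Z^n$ be any solutions with drifts $b_{\varepsilon_n}$ and initial conditions $z_n\to z_0$, where $\varepsilon_n\to0$. Such solutions exist when $\varepsilon_n>0$. Proposition 3.3 (1°) gives
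$$\sup_n\mathbb E\int_0^t|b_{\varepsilon_n}(Z^n_s)|^{3/2}ds<\infty.\tag{3.4}$$
By Hölder's inequality, the pairs $(Z^n,W)$ are tight. Take a limit point $(Z,W)$, realized as an a.s. limit by Skorokhod's representation.

By Fatou's lemma and Proposition 3.3 (1°), $Z$ spends no Lebesgue time in $H$. Since $b_{\varepsilon_n}\to b$ locally uniformly off $H$, we have $b_{\varepsilon_n}(Z^n_s)\to b(Z_s)$ for a.e. $(s,\omega)$. By (3.4), this convergence holds in $L^1([0,t]\times\Omega)$. The independence of future noise increments from the past also passes to the limit. Thus $(Z,W)$ is a solution.

**Step 4.** The Yamada–Watanabe theorem gives strong existence and uniqueness in law, and well-posedness gives the strong Markov property [11, Chapter 21].

For the convergence, we argue as Gyöngy and Krylov [10] do. By Step 3, every limit point of $(Z^n,Z,W)$ consists of two solutions with the same initial condition and noise. They coincide, so $Z^n-Z\to0$ uniformly on compacts in probability.

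Finally, $\Psi_\varepsilon\nearrow\Psi\in L^2_{\rm loc}$. Hence the $m_\varepsilon$-symmetry of the regularized semigroups, tested on $C_c$ functions, passes to the limit by dominated convergence. ∎

### 3.3 No simultaneous contacts

**Proof of Theorem 3.1 (2°).** Fix $\mathbf i\in\mathcal J$ and $\mathbf j\in\mathcal E_N\setminus\{\mathbf i\}$. Let $d$ be the distance to the subspace $\{z^{\mathbf i}=z^{\mathbf j}=0\}$, which has real codimension four. Then $r\le d$, and $|\nabla d|=1$ and $\Delta d=3/d$ where $d>0$. For small $\alpha>0$, put
$$D=d+\alpha\sum_{\mathbf k}\omega(d,r_{\mathbf k}),\qquad\omega(s,u)=\frac{su}{s+u}.$$
The first derivatives of $\omega$ lie in $[0,1]$, its second derivatives are $O(1/s)$, and $\partial_u\omega\ge1/4$ when $u\le s$. Therefore, off $H$,
$$d\le D\le Cd,\qquad|\nabla D|\le1+C\alpha,\qquad\Delta D\ge\frac{3-C\alpha}d+\frac\alpha{4r}.$$
It follows that
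$$\mathcal L(1/D)\le\frac1{D^2}\Big[\frac{2(1+C\alpha)^2-3+C\alpha}{2d}-\frac\alpha{8r}+C(1+h(r))\Big].$$
Fix $\alpha$ so that the first fraction in the bracket is negative. Then the bracket is negative for $r$ below some constant $r_1>0$. For $r\ge r_1$, it is at most $C$, and $D\ge r_1$. Hence $\mathcal L(1/D)\le C$ off $H$.

By Lemma 3.2 and optional stopping, for $0<\gamma<d(z)$,
$$\mathbb P_z\Big(\min_{s\le t}d(Z_s)\le\gamma\Big)\le C\gamma\big(d(z)^{-1}+t\big).$$
So $d(Z)$ never vanishes if $d(Z_0)>0$. For an arbitrary initial condition, Lemma 3.2 and continuity give arbitrarily small rational times at which $d(Z)>0$. The Markov property at rational times then shows that $d(Z_t)>0$ for all $t>0$.

It remains to show that an inactive pair $\mathbf j$ is never in contact at a time $t>0$. By the above, such a contact would have $Z_t\notin H$. By Lemma 3.2, there would then be a rational $s<t$ such that $r_{\mathbf j}(Z_s)>0$ and $Z$ avoids $H$ on $[s,t]$. But $b$ is bounded on each set $\{r\ge\gamma\}$. Girsanov's theorem and the polarity of points for planar Brownian motion show that this event has probability zero. ∎

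### 3.4 Recurrence of contacts

By Proposition 3.3 (1°), we can fix $r_*\in(0,1]$ such that
$$\sup_z\mathbb P_z\big(r(Z_s)<r_*\text{ for all }s\le1\big)\le1/2.$$
Let $\mathcal S=\{r=r_*\}$, and let $\sigma$ be its entrance time. The diameter of $Z([n,n+1])$ is bounded by
$$\Xi_n=1+\int_n^{n+1}|b(Z_s)|\,ds+2\max_{n\le s\le n+1}|W_s-W_n|.$$

**Lemma 3.5.** *For all $z\in\mathbb C^N$ and all finite stopping times $\tau$,*
$$\mathbb E_ze^{c\,\Xi_n}\le C,\qquad\mathbb E_z|Z_\tau-z|\le C(1+\mathbb E_z\tau),\qquad\mathbb E_z\sigma\le C(1+r(z)).$$

**Proof.** By Proposition 3.3 (1°), $\sup_z\mathbb E_z\int_0^1c|b(Z_s)|ds\le1/2$ for small $c$. Expanding the exponential and using the Markov property (Khasminskii's lemma) gives $\mathbb E_z\exp\int_0^1c|b(Z_s)|ds\le2$. The first bound follows from the Cauchy–Schwarz inequality and the Markov property. The second follows from $|Z_\tau-z|\le\sum_n\mathbf 1_{\{\tau>n\}}\Xi_n$.

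For the third, if $r(z)<r_*$, then $\mathbb P_z(\sigma>n)\le2^{-n}$. On $\{r\ge r_*\}$, the drift is bounded, and
$$-C(1+r)\le\log\Psi\le C,\qquad\mathcal L\log\Psi=V+\tfrac12|b|^2\ge c.$$
Dynkin's formula gives the bound in this case. ∎

Let $\mathbf k(z)$ be an active pair attaining $r(z)$, with ties broken by a fixed order. Define
$$M_t=\int_0^t(I-P_{\mathbf k(Z_s)})\,dW_s.$$
The next proposition is proved in Section 5, using only Theorem 3.1 (1°) and Lemma 3.5.

**Proposition 3.6.** *As $t\to\infty$ through the integers, uniformly in $z\in\mathcal S$,*
$$\mathbb P_z\Big(\max_{s\le t}r(Z_s)<\log^2t,\ \ \max_{s\le t}|Z_s-z-M_s|\le\log^{11}t\Big)\to1.$$

**Proof of Theorem 3.1 (3°).** Fix $\mathbf j\in\mathcal J$, and let $F=\sqrt{\log(e+r_{\mathbf j})}$.

**Step 1.** Let $z\in\mathcal S$ with $R=r_{\mathbf j}(z)$ large, and let $t=\lceil R^4\rceil$. All limits in this step are uniform in such $z$ as $R\to\infty$. The process $Y_s=z^{\mathbf j}+e_{\mathbf j}\cdot M_s$ is a planar Brownian motion run with the clock
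$$\Lambda_s=\int_0^s|(I-P_{\mathbf k(Z_u)})e_{\mathbf j}|^2du.$$
Let $\tau=t\wedge\inf\{s;\,|Y_s|\notin(R^{1/2},R^{3/2})\}$. Optional stopping gives
$$2\,\mathbb E_z\Lambda_\tau\le R^3,\qquad\mathbb E_z\log|Y_\tau|=\log R.\tag{3.5}$$
On the event in Proposition 3.6, for $s\le\tau$,
$$r_{\mathbf j}(Z_s)\ge R^{1/2}-\log^{11}t>\log^2t>r(Z_s).$$
On this event, therefore, $\mathbf k(Z_s)\ne\mathbf j$ and $\Lambda_\tau\ge3\tau/4$. The first part of (3.5) now implies $\mathbb P_z(\tau=t)\to0$. The second part then shows that $|Y_\tau|$ takes each of the values $R^{1/2}$ and $R^{3/2}$ with probability tending to $1/2$.

By Proposition 3.6 again, $F(Z_\tau)/F(z)$ converges in law to the uniform distribution on $\{\sqrt{1/2},\sqrt{3/2}\}$, whose mean is less than $0.97$. Its second moment is bounded, since Jensen's inequality and Lemma 3.5 give $\mathbb E_zF(Z_\tau)^2\le\log(e+R+Ct)$. Hence $\mathbb E_zF(Z_\tau)\le0.97F(z)$ for large $R$.

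**Step 2.** Jensen's inequality, Lemma 3.5 and $r\le r_{\mathbf j}$ give $\mathbb E_xF(Z_\sigma)\le F(x)+C$ for every $x$. Let $\tau'$ be the first time $s\ge\tau$ with $Z_s\in\mathcal S$. Then $\tau'$ is a.s. finite, and for some constant $R_0$,
$$\mathbb E_zF(Z_{\tau'})\le F(z)-1\qquad\text{whenever }z\in\mathcal S,\ r_{\mathbf j}(z)>R_0.$$
From any initial condition, let $\tau_0=\sigma$. Define $\tau_1,\tau_2,\dots$ by repeating the rule $\tau'$, until the first index $\nu$ with $r_{\mathbf j}(Z_{\tau_\nu})\le R_0$. Then $F(Z_{\tau_{n\wedge\nu}})+n\wedge\nu$ is a nonnegative supermartingale, so $\nu<\infty$ a.s. Thus $Z$ a.s. reaches $\mathcal S_0=\mathcal S\cap\{r_{\mathbf j}\le R_0\}$.

**Step 3.** Let $\lambda=1+\max_{\mathbf k}\beta_{\mathbf k}$. On $\{r_{\mathbf j}>0\}$, define
$$q=w_{\mathbf j}K_0(\sqrt{2\lambda}\,r_{\mathbf j})/\Psi.$$
This function is continuous, takes values in $[0,1]$, and vanishes on $H$. By (1.7), $\mathcal Lq=(\lambda-V)q\ge q$ off $H$. By (3.1) and convexity, $\mathcal L\varphi_\varepsilon(q)\ge\varphi_\varepsilon(q)$.

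Hence $e^{-s}\varphi_\varepsilon(q(Z_s))$, stopped when $r_{\mathbf j}(Z_s)\le\gamma$, is a bounded submartingale. Let $s\to\infty$ and then $\varepsilon,\gamma\searrow0$. With $T_{\mathbf j}$ the first contact time of $\mathbf j$, we get
$$\mathbb P_z(T_{\mathbf j}<\infty)\ge\mathbb E_ze^{-T_{\mathbf j}}\ge q(z).$$
Since $q\ge c$ on $\mathcal S_0$, Step 2 gives $\inf_z\mathbb P_z(T_{\mathbf j}<\infty)\ge c$.

Fix $n$. The event that $\mathbf j$ makes a contact in $[n,\infty)$ has conditional probability at least $c$ given $\mathcal F_s$, for every $s\ge n$. By Lévy's zero–one law, it has probability one. ∎

### 3.5 End of the proof of Theorem 3.1

It remains to prove (4°). First work under $\mathbb P_{z_0}$. Since $\#\mathcal J\ge2$, (3°) shows that every $T^n$ is finite. Suppose that the $T^n$ increase to a finite limit, which is necessarily positive. Consecutive contact-creation times belong to different pairs, so two distinct pairs each occur infinitely often. By continuity, both are in contact at the limit. This has probability zero by (2°). Hence $T^n\to\infty$ a.s.

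Now let $\widetilde{\mathbb P}$ be the law constructed in [4]. Stop that process at $\zeta=T^n\wedge n<T_\partial$, and continue it with the law $\mathbb P_{Z_\zeta}$. The result is a global solution of (1.2), so it has law $\mathbb P_{z_0}$. Thus the two laws agree up to $T^n\wedge n$. For fixed $t$ and $n\ge t$,
$$\widetilde{\mathbb P}(T_\partial<t)\le\widetilde{\mathbb P}(T^n<t)=\mathbb P_{z_0}(T^n<t)\xrightarrow[n\to\infty]{}0.$$
Therefore $T_\partial=\infty$ a.s., and $\widetilde{\mathbb P}=\mathbb P_{z_0}$. ∎

## 4 The two-point Lyapunov function

This section proves Proposition 3.4. Let $(x,y)\in\mathcal D$, and write
$$r_{\mathbf j}=r_{\mathbf j}(x),\qquad r=r(x),\qquad\bar r=r(y),\qquad R=r+\rho,\qquad\bar R=\bar r+\rho.$$
Since $|r-\bar r|\le\rho\le1/4$, we have $R\asymp\bar R$ and $R,\bar R\le1$. Define
$$\Phi=\sum_{\mathbf j}\psi_{\mathbf j}(r_{\mathbf j}+\rho),\qquad\bar\Phi=\sum_{\mathbf j}\psi_{\mathbf j}(r_{\mathbf j}(y)+\rho),$$
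$$Q_{\mathbf j}=2\langle P_{\mathbf j}x,v\rangle^2-r_{\mathbf j}^2|P_{\mathbf j}v|^2,\qquad\Theta=\frac1{2\rho^2}\sum_{\mathbf j}\frac{w_{\mathbf j}Q_{\mathbf j}}{r_{\mathbf j}^2+\rho^2}.$$
With a large constant $C_0$ to be chosen, set
$$U_\delta=\log\rho+\Theta/\Phi+C_0(\log\Phi+\log\bar\Phi).$$
The second term cancels the leading part of $\nabla b$ when $r\gg\rho$. The last term absorbs the errors of this cancellation, and also handles the region where $r$ is at most of order $\rho$.

We have $|Q_{\mathbf j}|\le r_{\mathbf j}^2\rho^2$, so $|\Theta|\le C$. Also, $\Phi\asymp\bar\Phi\asymp\ell(R)$ and $1\le\ell(R)\le\ell(\delta)$. This proves (3.2).

For (3.3), assume that $x,y\notin H$, and put
$$\kappa=\frac{\rho}{rR^2\ell(R)},\qquad\bar\kappa=\frac{\rho}{\bar r\bar R^2\ell(\bar R)},\qquad E=(h(r)+h(\bar r))\,h(R).$$
Since $r,\bar r\le R\le1$, we have
$$1+h(r)+h(R)^2+(|b(x)|+|b(y)|)\,h(R)\le CE.\tag{4.1}$$
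Moreover, $E\le C(g_\delta(r)+g_\delta(\bar r))$ because $\rho\ge\delta$ and $R\asymp\bar R$. It therefore suffices to prove $\mathcal GU_\delta\le CE$.

**Step 1 (The absorbing term).** By (1.3),
$$\Delta_x\Phi=\sum_{\mathbf j}\Big[2\beta_{\mathbf j}\psi_{\mathbf j}(r_{\mathbf j}+\rho)+\frac{\rho\,\psi_{\mathbf j}'(r_{\mathbf j}+\rho)}{r_{\mathbf j}(r_{\mathbf j}+\rho)}\Big].$$
The fractions are all negative. Each is $O(\rho/(rR^2))$ by (1.5), and by (1.4) this order is attained for a pair with $r_{\mathbf j}=r$. Hence
$$-C\kappa\le\Delta_x\Phi/\Phi\le C-c\kappa.$$
Also, $|\nabla_x\Phi|+|\nabla_v\Phi|\le Ch(R)\Phi$. The chain rule and (4.1) give
$$\mathcal G\log\Phi\le-c\kappa+CE,\qquad|\mathcal G(1/\Phi)|\le C(\kappa+E).\tag{4.2}$$
In the coordinates $(y,v)$, the generator is $\frac12\Delta_y+\langle b(y),\nabla_y\rangle+\langle\xi,\nabla_v\rangle$. The same calculation therefore yields
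$$\mathcal G\log\bar\Phi\le-c\bar\kappa+CE.\tag{4.3}$$

**Step 2 (The corrector).** From $|\nabla_xQ_{\mathbf j}|\le Cr_{\mathbf j}\rho^2$ and $|\nabla_vQ_{\mathbf j}|\le Cr_{\mathbf j}^2\rho$, we get
$$|\nabla_x\Theta|\le C/R,\qquad|\nabla_v\Theta|\le C/\rho.$$
The function $Q_{\mathbf j}$ is a harmonic homogeneous quadratic polynomial in the planar variable $P_{\mathbf j}x$. So $\Delta_x(Q_{\mathbf j}f(r_{\mathbf j}))=Q_{\mathbf j}(f''+5f'/r_{\mathbf j})$, and
$$\tfrac12\Delta_x\Theta=-\frac1{\rho^2}\sum_{\mathbf j}w_{\mathbf j}Q_{\mathbf j}\frac{r_{\mathbf j}^2+3\rho^2}{(r_{\mathbf j}^2+\rho^2)^3}.\tag{4.4}$$
Now expand
$$\mathcal G(\Theta/\Phi)=\mathcal G\Theta/\Phi+\Theta\,\mathcal G(1/\Phi)+\langle\nabla_x\Theta,\nabla_x(1/\Phi)\rangle.$$
The last term is $O(h(R)^2)$, and $\langle b(x),\nabla_x\Theta\rangle/\Phi=O(|b(x)|h(R))$. By (4.1) and (4.2),
$$\mathcal G(\log\rho+\Theta/\Phi)\le J+C(\kappa+E),\qquad J=\frac{\langle v,\xi\rangle}{\rho^2}+\frac{\Delta_x\Theta}{2\Phi}+\frac{C|\xi|}{\rho\,\ell(R)}.\tag{4.5}$$
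The next two steps show that
$$J\le C(\kappa+\bar\kappa+E).\tag{4.6}$$

**Step 3 (The case $r<2\rho$).** Here $R\asymp\bar R\asymp\rho$. Since $\ell(r)\ge\ell(R)$ and $\ell(\bar r)\ge\ell(\bar R)$,
$$|\xi|/\rho\le C(h(r)+h(\bar r))/\rho\le C(\kappa+\bar\kappa).$$
By (4.4), $|\Delta_x\Theta|/\Phi\le C/(\rho^2\ell(R))\le C\kappa$. This gives (4.6).

**Step 4 (The case $r\ge2\rho$).** Here $R\asymp r$ and $\kappa\asymp\rho/(r^3\ell(r))$. On the segment from $x$ to $y$, the distance to $H$ lies in $[r/2,3r/2]$. By (1.5) and (1.6), on that segment,
$$|\nabla^n\log\Psi|\le\frac C{r^n\ell(r)},\qquad n=2,3.$$
The case $n=2$ bounds the last term of $J$ by $Ch(r)^2\le CE$.

Write $\partial_v=\langle v,\nabla_x\rangle$. The case $n=3$, Taylor's formula and the inequality $\partial_v^2\log\Psi\le\partial_v^2\Psi/\Psi$ give
$$\frac{\langle v,\xi\rangle}{\rho^2}\le\frac{\partial_v^2\Psi(x)}{\rho^2\Psi(x)}+C\kappa.$$
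By (1.3) and (1.5),
$$\partial_v^2[\psi_{\mathbf j}(r_{\mathbf j})]=2\beta_{\mathbf j}\psi_{\mathbf j}(r_{\mathbf j})\frac{\langle P_{\mathbf j}x,v\rangle^2}{r_{\mathbf j}^2}-\frac{\psi_{\mathbf j}'(r_{\mathbf j})Q_{\mathbf j}}{r_{\mathbf j}^3}=\frac{w_{\mathbf j}Q_{\mathbf j}}{r_{\mathbf j}^4}+O(\rho^2/r).$$
Put $\Sigma=\rho^{-2}\sum_{\mathbf j}w_{\mathbf j}Q_{\mathbf j}r_{\mathbf j}^{-4}$, so that $|\Sigma|\le C/r^2$. The preceding display and (4.4) show that
$$\rho^{-2}\partial_v^2\Psi=\Sigma+O(1/r),\qquad\tfrac12\Delta_x\Theta=-\Sigma+O(\rho^2/r^4).$$
Finally, $|\Psi(x)-\Phi|\le C\rho/r$ by (1.5). Therefore
$$J\le|\Sigma|\,\Big|\frac1{\Psi(x)}-\frac1\Phi\Big|+Ch(r)+\frac{C\rho^2}{r^4\ell(r)}+C(\kappa+E)\le C(\kappa+E).$$

This proves (4.6) in both cases. By (4.2), (4.3), (4.5) and (4.6), we can choose $C_0$ independently of $\delta$ so that $\mathcal GU_\delta\le CE$. ∎

## 5 Martingale approximation at large times

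This section proves Proposition 3.6. Let $t$ be a large integer and $a=\log^2t$. Let $r^{(2)}$ be the second smallest of the $r_{\mathbf j}$, $\mathbf j\in\mathcal J$, which is a $1$-Lipschitz function. If $\#\mathcal J=1$, set $r^{(2)}=\infty$.

The projection $I-P_{\mathbf k}$ annihilates $\nabla[\psi_{\mathbf k}(r_{\mathbf k})]$. By (1.4), we can therefore fix $K\ge3$, independent of $t$, such that
$$|(I-P_{\mathbf k(x)})b(x)|\le Ce^{-a}\qquad\text{on }G=\{r<a,\ r^{(2)}>Ka\}.\tag{5.1}$$
Let $A=\{r^{(2)}<(K+1)a\}$. Fix $z\in\mathcal S$, and let $B$ be the open ball of radius $r_*/2$ about $z$. All estimates below are uniform in $z$.

**Lemma 5.1.** *Let $\theta=c/(a^2\log t)$ with $c$ small enough. For all $s\le t$ and all bounded open sets $O$,*
$$\int_B\mathbb E_x\Big[e^{\theta\int_0^s\mathbf 1_A(Z_u)du}\,\mathbf 1_O(Z_s)\Big]dx\le C\,m(O)^{1/2}.$$

**Proof.** For real $f\in C_c^\infty(\mathbb R^2)$ and any disc $D$ of radius $O(a)$,
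$$\int_Df^2\le Ca^2\log t\int\big(|\nabla f|^2+f^2/t\big).\tag{5.2}$$
Indeed, split $f=f_0+f_1$ into the frequencies $|p|\le1$ and $|p|>1$. Then $\|f_1\|_2\le\|\nabla f\|_2$. Since $\int_{|p|\le1}(|p|^2+1/t)^{-1}dp=\pi\log(1+t)$, the Cauchy–Schwarz inequality gives $\|f_0\|_\infty^2\le C\log t\int(|\nabla f|^2+f^2/t)$. These two bounds prove (5.2).

Let $\mathbf k\ne\mathbf l$ be active. On each plane $x+\mathbb C(I-P_{\mathbf k})e_{\mathbf l}$, the function $r_{\mathbf k}$ is constant, and $\{r_{\mathbf l}<(K+1)a\}$ is a disc of radius $O(a)$. Integrate (5.2) over these planes with the weight $\psi_{\mathbf k}((r_{\mathbf k}^2+\varepsilon^2)^{1/2})^2$.

For every $\mathbf k$, we have $A\subset\bigcup_{\mathbf l\in\mathcal J\setminus\{\mathbf k\}}\{r_{\mathbf l}<(K+1)a\}$. Also, the sum of the weights over $\mathbf k$ is comparable to $\Psi_\varepsilon^2$. Summing over $\mathbf l$ and $\mathbf k$ therefore gives, uniformly in $\varepsilon\in(0,1]$,
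$$\theta\int_Af^2dm_\varepsilon\le\frac12\int|\nabla f|^2dm_\varepsilon+\frac1t\int f^2dm_\varepsilon,\qquad f\in C_c^\infty(\mathbb C^N).$$
By the spectral theorem, the Feynman–Kac semigroup of the regularized diffusion with potential $\theta\mathbf 1_A$ has norm at most $e^{s/t}\le e$ on $L^2(m_\varepsilon)$.

We have $\Psi_\varepsilon\asymp1$ on $B$ and $m_\varepsilon\le m$. The Cauchy–Schwarz inequality thus proves the lemma for the regularized diffusion. Since $A$ and $O$ are open, the functional in the lemma is lower semicontinuous on path space. Theorem 3.1 (1°) and Fatou's lemma allow us to let $\varepsilon\searrow0$. ∎

**Proof of Proposition 3.6.** Define the events
$$\Omega_t=\Big\{\max_{n<t}\Xi_n\le a/2\Big\},\qquad\Gamma(u)=\Big\{\max_{s\le t}r(Z_s)\ge a\Big\}\cup\Big\{\int_0^t\mathbf 1_A(Z_s)\,ds>u\Big\}.$$
By Lemma 3.5, $\sup_x\mathbb P_x(\Omega_t^c)\le Cte^{-ca}$.

**Step 1 (Averaged initial conditions).** Let $O$ be the open ball of radius $t^2$ about $z$, and let $O'=O\cap\{r>a/3\}$. By (1.4),
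$$m(O)\le Ct^{4N},\qquad m(O')\le Ct^{4N}e^{-ca}.$$
On $\Omega_t$, a path started in $B$ stays in $O$ up to time $t$. If it also reaches $\{r\ge a\}$, then it lies in $O'$ at some integer time $n\le t$. Apply Lemma 5.1 to $O'$ at these integer times, and to $O$ at time $t$. Since $\theta a^4=c\log^3t$, we obtain
$$\int_B\mathbb P_x(\Gamma(a^4))\,dx\le Ct^{2N+1}e^{-ca}+Ct^{2N}e^{-\theta a^4}\to0.$$

**Step 2 (The initial condition $z$).** Let $\zeta$ be the exit time from $B$, and let $s_0\in(0,1]$. On $\{\zeta>s_0\}\cap\Gamma(a^4+1)$, the path shifted by $s_0$ belongs to $\Gamma(a^4)$. The drift is bounded by $C$ on $B$. The Markov property, Girsanov's theorem and the Cauchy–Schwarz inequality therefore give
$$\mathbb P_z(\Gamma(a^4+1))\le\mathbb P_z(\zeta\le s_0)+C\Big(s_0^{-N}\int_B\mathbb P_x(\Gamma(a^4))\,dx\Big)^{1/2}.$$
Let $t\to\infty$ and then $s_0\searrow0$. This shows that the event $\Omega_t'=\Omega_t\setminus\Gamma(a^4+1)$ has $\mathbb P_z$-probability tending to one, uniformly in $z\in\mathcal S$.

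**Step 3 (Projection).** On $\Omega_t'$, we have $r(Z_s)<a$ for all $s\le t$. If the path visits $G^c$ during $[n,n+1]\subset[0,t]$, then it stays in $A$ throughout that interval. There are at most $a^4+1$ such intervals, so
$$\int_0^t\mathbf 1_{G^c}(Z_s)(1+|b(Z_s)|)\,ds\le a^5\qquad\text{on }\Omega_t'.\tag{5.3}$$

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$\Pi(x)=x-\sum_{\mathbf k}\chi(r_{\mathbf k}(x)/a)\,P_{\mathbf k}x.$$
This map is smooth, its first and second derivatives are bounded by $C$, and $|\Pi(x)-x|\le Ca$. On the open set $G$, the pair $\mathbf k(x)$ is locally constant and $\Pi(x)=(I-P_{\mathbf k(x)})x$. By Itô's formula,
$$\Pi(Z_s)-\Pi(z)-M_s=\int_0^s\mathcal L\Pi(Z_u)\,du+\widetilde M_s,$$
where $\widetilde M$ is a martingale with total quadratic variation at most $C\int_0^s\mathbf 1_{G^c}(Z_u)du$. By (5.1),
$$|\mathcal L\Pi|\le Ce^{-a}+C\mathbf 1_{G^c}(1+|b|).$$

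By (5.3), the drift term is at most $Ca^5$ on $\Omega_t'$, and so is the quadratic variation of $\widetilde M$. Stopping $\widetilde M$ when its quadratic variation exceeds this level and using Doob's inequality gives
$$\mathbb P_z\Big(\Omega_t'\cap\Big\{\max_{s\le t}|\widetilde M_s|>a^5\Big\}\Big)\le Ca^{-5}.$$
Hence, with probability tending to one, $\max_{s\le t}r(Z_s)<a$ and
$$\max_{s\le t}|Z_s-z-M_s|\le Ca^5=C\log^{10}t\le\log^{11}t.\qquad\blacksquare$$
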